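\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Af}{\mathbb{A}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Small descriptions of groups acting on tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor product, bilinear map, adjoint ring, autotopism, pseudo-isometry}

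\begin{abstract}
Brooksbank and Wilson showed that the autotopism group of a bilinear map $U\times V\to W$ normalises its adjoint ring, and is the whole normaliser when the map is a tensor product. Both this ring and $W$ can have dimension quadratic in $n=\dim U+\dim V$. We prove that, over any field, the normaliser is nevertheless obtained by stabilising four canonical subspaces of total dimension at most $3n/2$. The key is a sharp inequality satisfied by all adjoint rings. Over a field of order $q$ and characteristic at least $5$, we deduce an algorithm that constructs the autotopism group of an arbitrary tensor product, and decides isotopism, in time $q^{O(n\log n)}$. The earlier bounds known to us, including the recent one of Qiao and Zhang for $3$-tensors, have exponent quadratic in $n$ in the worst case. The results extend to all bilinear maps, at a cost measured by their distance from a tensor product.
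\end{abstract}

\maketitle

\section{Introduction}

Isomorphism problems for rings, for $p$-groups and for spaces of matrices all lead to the same task: finding the changes of basis that preserve a bilinear product. This paper concerns the extent to which that task becomes easier for tensor products, and for products close to them.

Let $U$, $V$, $W$ be finite-dimensional spaces over a field $k$, and put $a=\dim U$ and $b=\dim V$. A \emph{bimap} is a $k$-bilinear map $\circ\colon U\times V\to W$ whose values span $W$. Operators act on the right. An \emph{isotopism} between two bimaps on $U\times V$ is an element of $\GL(U)\times\GL(V)$ carrying the kernel of the first, in $U\otimes V$, to the kernel of the second. The isotopisms from $\circ$ to itself form the \emph{autotopism group} $\Aut(\circ)$. The \emph{adjoint ring} is
\[
A=\Adj(\circ)=\{(x,y)\in\End(U)\times\End(V)^{\rm op}: ux\circ v=u\circ vy \text{ for all } u,v\},
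\]
and $N(A)$ is its normaliser in $\GL(U)\times\GL(V)$. The bimap induces a surjection $\hat\circ\colon U\otimes_A V\to W$. We call $\delta=\dim\ker\hat\circ$ the \emph{defect} of $\circ$. The tensor products $U\times V\to U\otimes_S V$ are exactly the bimaps of defect $0$.

The main theorem of Brooksbank and Wilson \cite[Theorem 1.3]{BW2} gives $\Aut(\circ)\leq N(A)$, with equality for tensor products. (The converse asserted there is false; see Section~\ref{sec:example}.) They construct $N(A)$ in polynomial time when $A$ is finite and semisimple. In general, their description leaves one to stabilise the Jacobson radical of $A$, whose dimension can be quadratic in $a+b$.

Later work brought in further rings \cite{W2,BMW1} and the Lie algebra of derivations \cite{BMW2}, the latter giving polynomial time for certain derivation algebras of Chevalley type. For arbitrary bimaps over $\mathbb{F}_q$, the bounds of Sun \cite{Sun} and of Ivanyos, Mendoza, Qiao, Sun and Zhang \cite{IMQSZ} were recently improved by Qiao and Zhang \cite{QZ} to $q^{O(a+b+\dim W)}$; see \cite{ZWZ}. A tensor product, however, can have $\dim W$ of order $ab$. For $a=b$ the exponent is then of the same order as in exhaustive search. Nor can one simply exchange $W$ for $A$, since both can be that large at once (Section~\ref{sec:example}).

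Our first result shows that the large parts of $A$ and $W$ do not interact. This replaces the containment $\Aut(\circ)\leq N(A)$ by an exact description in terms of small subspaces.

\begin{thm}\label{thm:main1}
Let $\circ\colon U\times V\to W$ be a bimap over any field, and let $A=\Adj(\circ)$. There is a canonical $N(A)$-invariant ideal $I$ of $A$ with the following properties. Put $U_0=UI$, $V_0=VI$ and $Z=U_0\otimes V+U\otimes V_0$, and let $W_0$ be the image of $Z$ in $U\otimes_A V$.
\begin{enumerate}[(i)]
\item $\dim A/I+\dim W_0\leq\sqrt{ab}$.
\item $I$ consists of all $(x,y)\in\End(U)\times\End(V)^{\rm op}$ such that $Ux\leq U_0$, $Vy\leq V_0$, and $W_0^*\leq Z^*$ annihilates every $ux\otimes v-u\otimes vy$.
\item $\Aut(\circ)$ is obtained from $\GL(U)\times\GL(V)$ by stabilising, in turn,
\begin{equation}\label{eq:five}
\begin{gathered}
U_0\leq U,\qquad V_0\leq V,\qquad W_0^*\leq Z^*,\\
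A/I\leq(\End(U)\times\End(V)^{\rm op})/I,\qquad \ker\hat\circ\leq U\otimes_A V.
\end{gathered}
\end{equation}
The first four steps yield $N(A)$. The five subspaces have total dimension at most $a+b+\sqrt{ab}+\delta$.
\end{enumerate}
\end{thm}

The bound in (i) is attained by the multiplication of every unital associative algebra. We next make the description effective, with no hypothesis on $A$ or on $\dim W$.

\begin{thm}\label{thm:main2}
There is a Las Vegas algorithm that, given bimaps $\circ$ and $\diamond$ on $U\times V$ over a field of order $q$ and characteristic at least $5$, constructs generators for $\Aut(\circ)$, and finds an isotopism from $\circ$ to $\diamond$ or reports that none exists. It runs in time $q^{O(\ell\log\ell)}$, where $\ell=a+b+\delta$ and $\delta$ is the defect of $\circ$. In particular, $\ell=a+b$ for every tensor product.
\end{thm}

When $\circ\colon V\times V\to W$ is symmetric or alternating, one usually wants \emph{pseudo-isometries}, that is, isotopisms of the form $(f,f)$. Such a bimap factors through the quotient $V\wedge_A^{\pm}V$ of $V\otimes_A V$ by all $u\otimes v-v\otimes u$, or by all $v\otimes v$, respectively.

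\begin{thm}\label{thm:main3}
For symmetric or alternating bimaps, Theorem~\ref{thm:main2} holds with pseudo-isometries in place of isotopisms, and with $\ell=\dim V+\dim(V\wedge^{\pm}_A V)-\dim W$.
\end{thm}

The algorithms do not cover characteristics $2$ and $3$, and when $\dim W=O(a+b)$ the bound of \cite{QZ} is better by a logarithm in the exponent. We do not see how to deduce Theorem~\ref{thm:main2} from that bound, because the subspaces in \eqref{eq:five} lie in \emph{quotients} of tensor spaces. We therefore give an independent algorithm that handles such quotients. We know \cite{QZ} only through the account in \cite{ZWZ}, and claim no priority for any technique the two algorithms may share. The strategy of either individualising a slice of large rank or exploiting a space of slices of small rank comes from \cite{Sun,IMQSZ}. Descent through the layers of a module is a standard method \cite{Luks,ELO}, and our use of $*$-algebras follows \cite{W1,BW1,IQ}.

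\medskip
Section~\ref{sec:null} proves the inequality for adjoint rings, and Section~\ref{sec:auto} derives Theorem~\ref{thm:main1} and gives examples. In Section~\ref{sec:classical} we study classical groups acting on tensors of degree at most $3$. Section~\ref{sec:alg} contains the algorithms, and Section~\ref{sec:apps} applies them to $p$-groups and matrix algebras.

\section{Null pairs and adjoint rings}\label{sec:null}

\subsection{Null pairs}
Let $\star$ be a bilinear map on $X\times Y$. Its \emph{forms} are its composites with linear functionals. A \emph{null pair} is a pair of subspaces $(X_0,Y_0)$ with $X_0\star Y_0=0$, and its \emph{cost} is $\codim X_0+\codim Y_0$. The least cost, $\nu(\star)$, is the non-commutative rank of the space of forms. Pairs of that cost are \emph{optimal}.

We use the following result of Ivanyos, Qiao and Subrahmanyam \cite[Theorem 1.5 and Corollary 1.7]{IQS}. Over an infinite field there are an integer $d\geq1$, Gram matrices $B_i$ of forms of $\star$, and $d\times d$ matrices $C_i$, such that $\sum B_i\otimes C_i$ has rank $d\,\nu(\star)$. Over a finite field, an optimal pair can be found in polynomial time.

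The next lemma collects known facts. The argument for (iv) follows Haramaty and Shpilka \cite{HS}.

\begin{lemma}\label{lem:null}
\begin{enumerate}[(i)]
\item There is a unique optimal pair with $X_0$ of largest dimension, called the \emph{principal pair}. Galois extension of the field does not change $\nu$.
\item Over an infinite field, $\nu(\star\otimes\star')\geq\nu(\star)\nu(\star')$.
\item Over $\mathbb{F}_q$, the principal pair can be found in time $q^{\nu(\star)}$ times a polynomial.
\item If every form of $\star$ has rank at most $r$, then $\nu(\star)\leq4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), null pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ give null pairs $(X_1+X_2,Y_1\cap Y_2)$ and $(X_1\cap X_2,Y_1+Y_2)$ with the same total cost. So the first members of optimal pairs are closed under sums, and each determines its partner. Over a Galois extension the principal pair is Galois invariant, and hence descends.

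For (ii), any sum $\sum B_i\otimes C_i$ with $C_i$ of size $d$ has rank at most $d\nu$. Apply this to the Kronecker product of sums attaining the bound for $\star$ and $\star'$.

For (iii), find an optimal pair $(X_1,Y_1)$. A vector $x$ lies in the principal $X_0$ exactly when $\nu(\star)=\codim x^{\perp}+\nu(\star|_{X\times x^{\perp}})$, where $x^\perp=\{y:x\star y=0\}$. Test one vector in each coset of $X_1$.

For (iv), we may suppose that some form $B$ has rank $r$. Passing to its left and right radicals costs $2r$. Let a form $C$ have rank $s$ there. Choose a square submatrix of size $r+s$ on which $B$ is ${\rm diag}(1_r,0)$ and $C$ has an invertible lower right block, with Schur complement $S$. Then
\[
2r\geq\rank C+\rank(B+C)\geq 2s+\rank S+\rank(1_r+S)\geq2s+r.
\]
Thus $s\leq r/2$, and iterating costs at most $2r+r+r/2+\cdots=4r$.
\end{proof}

\subsection{An inequality for adjoints}
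Let $\circ\colon U\times V\to W$ be a bimap, and let $A$ be any finite-dimensional space with a linear map to $\Adj(\circ)$. For $\alpha\in A$ write $u\alpha$ and $v\alpha$ for its two actions. Define
\begin{equation}\label{eq:star}
\star\colon A\times W^*\to(U\otimes V)^*,\qquad (\alpha\star\varphi)(u\otimes v)=\varphi(u\alpha\circ v).
\end{equation}

\begin{prop}\label{prop:ineq}
We have $\nu(\star)\leq\sqrt{ab}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:null}(i) we may take $k$ separably closed, and so infinite. We first show that $\nu(\star)\leq a+b$, using the maximal rank argument of Flanders \cite{Fl}.

Choose $u\in U$ with $\dim uA$ maximal, and put
\[
X_0=\{\alpha\in A:u\alpha=0\},\qquad Y_0=\{\varphi\in W^*:\varphi(u\circ V)=0\}.
\]
Their codimensions are at most $a$ and $b$. Let $u\alpha_1,\dots,u\alpha_r$ be a basis of $uA$, let $\alpha\in X_0$, and let $u'\in U$. Suppose $u'\alpha\notin uA$. Then for all but finitely many $\lambda\neq0$, the vectors $(u+\lambda u')\alpha_i$ and $(u+\lambda u')\alpha=\lambda u'\alpha$ are independent, contrary to the choice of $u$. So $u'\alpha=u\alpha'$ for some $\alpha'\in A$, and $u'\alpha\circ v=u\circ v\alpha'\in u\circ V$. Thus $(X_0,Y_0)$ is null.

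The transpose of $\circ$, defined on $V\times U$, has the same map \eqref{eq:star}, because $u\alpha\circ v=u\circ v\alpha$. Take the tensor product over $k$ of $s$ copies of $\circ$ and $s$ copies of its transpose. Both arguments of this bimap range over spaces of dimension $(ab)^s$. The space $A^{\otimes2s}$ maps to its adjoint ring, and the associated map \eqref{eq:star} is $\star^{\otimes2s}$. The bound just proved and Lemma~\ref{lem:null}(ii) give $\nu(\star)^{2s}\leq2(ab)^s$. Now let $s\to\infty$.
\end{proof}

\section{Autotopisms and normalisers}\label{sec:auto}

\subsection{Proof of Theorem~\ref{thm:main1}}
Since $\circ$ factors through $\otimes_A$, we have $\Adj(\otimes_A)=A$. Form \eqref{eq:star} for the bimap $\otimes_A$, and let $I\leq A$ be the first member of its principal pair. This construction depends only on $A$ and commutes with conjugation by $\GL(U)\times\GL(V)$. In particular $I$ is $N(A)$-invariant.

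Both $UI\otimes V$ and $U\otimes VI$ have image $W_0$ in $U\otimes_A V$. So the second member of the principal pair is the annihilator of $W_0$, and its cost is $\dim A/I+\dim W_0$. Proposition~\ref{prop:ineq} gives (i).

By optimality, $I$ contains every $(x,y)\in A$ for which $Ux\otimes V$ maps into $W_0$. If $(x,y)\in I$ and $(x',y')\in A$, then $Ux'x\leq Ux$, while $uxx'\otimes v=ux\otimes vy'$ in $U\otimes_A V$. Hence $I$ is an ideal. Members of $I$ clearly satisfy the conditions in (ii). Conversely, a pair satisfying them lies in $\Adj(\otimes_A)=A$ and has $Ux\leq U_0$, so it lies in $I$.

For (iii), the stabiliser of $U_0$ and $V_0$ acts on $Z^*$. By (ii), the stabiliser of the first three subspaces normalises $I$, and so acts on the fourth ambient space. The stabiliser of the first four therefore normalises $A$. It equals $N(A)$ because $I$ is $N(A)$-invariant. Finally, $N(A)$ acts on $U\otimes_A V$ and contains $\Aut(\circ)$, so $\Aut(\circ)$ is the stabiliser in $N(A)$ of $\ker\hat\circ$. \qed

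\medskip
The same argument shows that $(f,g)$ is an isotopism from $\circ$ to $\diamond$ if, and only if, it carries the five subspaces for $\circ$, in turn, to those for $\diamond$.

\subsection{Three examples}\label{sec:example}
Let $\circ$ be the multiplication of a unital associative algebra $R$. Then $A\cong R$, and every ideal $I$ gives $W_0=I$. So equality holds in Theorem~\ref{thm:main1}(i), and no other ideal does better.

In the other two examples $V=U^*$. A form on $U\times V$ is then an endomorphism $\varphi$ of $U$, and $(x,z^t)$ is an adjoint for it when $x\varphi=\varphi z$. Let $U=k^{2s}$, and let $A$ consist of the block matrices $\left[\begin{smallmatrix}\lambda1_s&*\\0&\lambda1_s\end{smallmatrix}\right]$. This algebra is its own centraliser. So it is the adjoint ring of $\otimes_A$, and both $A$ and $U\otimes_A V$ have dimension $s^2+1$.

Lastly, we show that $\Aut(\circ)=N(A)$ does not force $\delta=0$, over any field. Let $R=k[\epsilon]/(\epsilon^2)$ and $U=R\oplus k$. Then $\End_R(U)$ has dimension $5$. Let $W^*$ be the $4$-dimensional subspace of maps that factor through a free module. It is spanned by $\epsilon$, the projection $e$ onto $R$, the surjection $\sigma\colon R\to k$, and an injection $\iota\colon k\to R$.

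Suppose $x\varphi=\varphi z$ for all $\varphi\in W^*$. Taking $\varphi=e,\sigma,\iota$ shows that $x$ and $z$ are block diagonal and agree on $R$. Taking $\varphi=\epsilon$ shows that their common block is multiplication by an element of $R$. The equations for $\sigma$ and $\iota$ then show that both act on $k$ by its residue. Thus $A=R$ and $\delta=1$. If $(f,g)\in N(A)$, then $f$ and $g^{-t}$ are semilinear for the same automorphism of $R$. So $\varphi\mapsto f^{-1}\varphi g^{-t}$ preserves the property of factoring through a free module. Hence $\Aut(\circ)=N(A)$.

\section{Classical groups acting on tensors}\label{sec:classical}

In this section $p\geq5$ and $F=\mathbb{F}_p$. Unless stated otherwise, subspaces, dimensions, ranks, multilinear forms and tensor products are taken over $F$.

A \emph{frame} is an orthogonal sum $\N=\bigoplus\N_i$, where $\N_i$ is a free $K_i$-module of rank $m_i\geq1$ with a nondegenerate Hermitian or skew-Hermitian form $\langle\,,\rangle$. Here $K_i$ is either a finite extension of $F$ with a possibly trivial involution, or a sum of two copies of such a field with the exchange involution. Put
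\[
K=\bigoplus K_i,\qquad \Gamma=\End_K(\N),\qquad L=\Isom(\N)=\prod\Isom(\N_i).
\]
Thus $\Gamma$ is a semisimple $*$-algebra, and $L$ is a product of orthogonal, symplectic, unitary and general linear groups.

The \emph{components} of $\N$ are its simple $\Gamma$-submodules: $\N_i$ itself if $K_i$ is a field, and its two dual halves otherwise. For a component $P$, let $E_P=\End_\Gamma(P)$, and let $P^\vee$ be the component paired with $P$. We identify $\N$ with its dual using $\tr\langle\,,\rangle$. Let $\Omega$ be the space of forms $\tr\langle\kappa u,v\rangle$ with $\kappa\in K$. Its restriction $\Omega(P,Q)$ to two components is zero unless $Q=P^\vee$. In that case it has dimension $\dim E_P$, and its nonzero members are nondegenerate. For a form $\beta$ on $P\times Q$ put
\[
\dist\beta=\min\{\rank(\beta-\omega):\omega\in\Omega(P,Q)\}.
\]

A frame is \emph{large} if every $m_i\geq80$. We use Witt's theorem and the following standard facts about large frames \cite[Chapters 2, 4 and Theorem 5.1.4]{KL}. The components are pairwise nonisomorphic simple $L$-modules, and $\Omega$ is the space of all $L$-invariant bilinear forms. Also, $L$ has a normal subgroup of index prime to $p$ that is a direct product of quasisimple groups whose Schur multipliers have order prime to $p$. Hence $H^1(L,F)=H^2(L,F)=0$.

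\subsection{A measure of progress}
For a simple module $S$ over a finite $F$-algebra $\Lambda$, let $\mu(S)$ be its dimension over $\End_\Lambda(S)$. Define
\[
\Phi(\Lambda)=\sum_S(\dim S)(1+\log_2\mu(S)),
\]
summing over isomorphism types of simple modules. Put $\Phi(\N)=\Phi(\Gamma)$.

\begin{lemma}\label{lem:rank}
Let $\Lambda$ be a unital subalgebra of $\Gamma$, and $\Delta=\Phi(\Gamma)-\Phi(\Lambda)$. Then $\Delta\geq0$, and for each $\sigma\in\End_\Lambda(\N)$ there is $\kappa\in K$ with $\rank(\sigma-\kappa)\leq2\Delta$.
\end{lemma}

\begin{proof}
Every simple $\Lambda$-module $S$ occurs as a composition factor of $\N$, say $c\geq1$ times. If it occurs in the component $P$ then $\mu(S)\leq\mu(P)$, as one sees by extending scalars to $\overline F$. Give each such occurrence the share $(\dim S)(1+\log_2\mu(P))$ of $\Phi(\Gamma)$. Then $S$ contributes at least $(c-1)\dim S$ to $\Delta$, and if $c=1$ it contributes $(\dim S)\log_2(\mu(P)/\mu(S))$. So $\Delta\geq0$.

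Call $S$ \emph{good} if $c=1$ and $\mu(S)>\mu(P)/2$. The composition factors that are not good have total dimension at most $2\Delta$.

Let $S$ be good, and let $e\in\Lambda$ be a primitive idempotent with $Se\neq0$. Then $\N e=Pe\cong Se$ is a simple $e\Lambda e$-module, with endomorphism field $E\cong\End_\Lambda(S)$. Restriction maps $\End_\Lambda(\N)$ to $E$ and embeds $E_P$ in $E$. The inequality $\mu(S)>\mu(P)/2$ forces $E=E_P$ and $\dim S>\frac12\dim P$. So each component has at most one good factor, and we can choose $\kappa\in K=\bigoplus E_P$ such that $\sigma-\kappa$ kills $\N e$ for every good $S$. The image of $\sigma-\kappa$ then has no good factor.
\end{proof}

A \emph{datum} is a subspace of a component, or a bilinear form on a pair of components. We write $L_\beta$ for the stabiliser of a datum $\beta$.

\begin{lemma}\label{lem:datum}
For each datum $\beta$ there are a frame $\N'$ and an epimorphism $L_\beta\to\Isom(\N')$ with the following properties.
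\begin{enumerate}[(i)]
\item Every $L_\beta$-composition factor of $\N$ is a composition factor of $\N'$.
\item $\Delta(\beta):=\Phi(\N)-\Phi(\N')\geq0$, and $\dist\beta\leq2\Delta(\beta)$ if $\beta$ is a form.
\item In Las Vegas time polynomial in $p$ and $\dim\N$ one can construct $L_\beta$ and the epimorphism, and find an element of $L$ carrying $\beta$ to a given datum, if there is one.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta$ is a subspace, let $\Lambda$ consist of those $x\in\Gamma$ for which $x$ and $x^*$ preserve it. If $\beta$ is a form, extend it by zero to $\N$ and write $\beta(u,v)=\tr\langle u\sigma,v\rangle$. Then let $\Lambda$ consist of those $x\in\Gamma$ for which $x$ and $x^*$ commute with $\sigma$. In both cases $\Lambda$ is a $*$-algebra and $L_\beta=\{g\in\Lambda:gg^*=1\}$.

By the classification of finite $*$-simple algebras \cite[Theorem 4.4]{W1}, $\Lambda/J(\Lambda)$ is the $*$-algebra of a frame $\N'$, whose components are the simple $\Lambda$-modules. If $gg^*=1+z$ with $z\in J(\Lambda)$, then $(1+z)^{-1/2}g\in L_\beta$. So $L_\beta$ maps onto $\Isom(\N')$. Now (i) is clear, and (ii) follows from Lemma~\ref{lem:rank}.

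For (iii) we use three algorithms for odd characteristic, each within the stated time. They decompose a $*$-algebra explicitly in this way \cite[Theorem 4.1]{BW1}, construct the isometry group of a tuple of bilinear forms \cite{BW1}, and find an isometry between two such tuples \cite[Theorem 7 and Corollary 9]{IQ}. As $L$ is the isometry group of a basis of $\Omega$, this settles the case of a form.

For a subspace $\beta$, let $C\leq\N^*$ be its annihilator. Extend the forms in $\Omega$ by zero to $\N\oplus C$, and add the form $((u,\varphi),(v,\psi))\mapsto\psi(u)$, whose left radical is $\beta\oplus C$. Isometries between two such systems induce, modulo $C$, exactly the elements of $L$ carrying one subspace to the other.
\end{proof}

\subsection{Affine actions of small degree}
For the rest of this section $\N$ is large. For $d\in\{1,2,3\}$ let $T_d\cong\N^{\otimes d}$ be the module of $d$-linear forms on $\N$. Put $\Theta_1=0$ and $\Theta_2=\Omega$, and let $\Theta_3$ consist of the forms
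\begin{equation}\label{eq:theta}
\theta_1(u)(v,w)+\theta_2(v)(u,w)+\theta_3(w)(u,v),\qquad \theta_i\in\Hom(\N,\Omega).
\end{equation}
We shall realise certain abstract affine actions inside $T_d/\Theta_d$. The next two lemmas adapt Weyl's treatment of traceless tensors. The third is a vanishing result of a familiar kind; cf.\ \cite{CPS}. We give proofs that cover all types together.

Call a $d$-tuple of vectors \emph{isotropic} if it freely generates a totally isotropic $K$-submodule.

\begin{lemma}\label{lem:vanish}
$\Theta_d$ is the space of $d$-linear forms vanishing on all isotropic tuples.
\end{lemma}

\begin{proof}
Members of $\Theta_d$ vanish on them. Conversely, let $t$ do so. For any $v,w$, the group $\{v,w\}^\perp$ is generated by its isotropic vectors $u$ such that $Ku$ is free and meets $Kv+Kw$ trivially. Applying this to one argument at a time, we see that $t$ vanishes on all tuples of mutually orthogonal vectors. This settles $d=1$.

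If $d=2$, write $t(u,v)=\tr\langle u\sigma,v\rangle$. Then $u\sigma\in u^{\perp\perp}=Ku$ for all $u$, and so $\sigma\in K$. This step needs only $m_i\geq2$.

If $d=3$, apply that step to $t(-,-,w)$ on $w^\perp$ modulo its radical. There is a unique $\theta_3(w)\in\Omega$ agreeing with it on $w^\perp$. Restriction to $\{w,w'\}^\perp$ shows that $\theta_3$ is additive. Define $\theta_1$ and $\theta_2$ likewise, and subtract \eqref{eq:theta}. Now $t$ vanishes whenever one argument is orthogonal to the other two.

Split each $\N_i$ into an orthogonal sum of pieces of rank at most $2$. It remains to treat $u,v,w$ in a single piece $H$. Choose an isometric embedding $x\mapsto x'$ of $H$ in $H^\perp$. For both signs,
\[
0=t(u\pm u',v\pm v',w\mp w')=t(u,v,w)\mp t(u',v',w').
\]
Hence $t(u,v,w)=0$.
\end{proof}

\begin{lemma}\label{lem:embed}
Each nontrivial composition factor of $T_d$ embeds in $T_c/\Theta_c$ for some $c\leq3$.
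\end{lemma}

\begin{proof}
Let $T^0\leq T_d=\N^{\otimes d}$ be spanned by the tensor products of isotropic tuples. By Lemma~\ref{lem:vanish}, $\Theta_d=(T^0)^\perp$. So the nontrivial composition factors of $\Theta_d$ and of $T_d/T^0\cong\Theta_d^*$ are components of $\N\cong T_1$. It suffices to prove that the image of $T^0$ in $T_d/\Theta_d$ is semisimple.

Fix an isotropic tuple $e_1,\dots,e_d$ with hyperbolic partners $f_1,\dots,f_d$. Let $(F^\times)^d\leq L$ act by $\lambda_i$ on $Ke_i$, by $\lambda_i^{-1}$ on $Kf_i$, and trivially on their orthogonal complement. Let $\chi=\lambda_1\cdots\lambda_d$. As $p\geq5$, the $\chi$-eigenspace of $T_d$ is
\[
T_\chi=\bigoplus_{\tau\in S_d}Ke_{1\tau}\otimes\cdots\otimes Ke_{d\tau}.
\]
By Witt's theorem it generates $T^0$. The characters $\chi$ and $\chi^{-1}$ are conjugate under $L$, and their eigenspaces are paired. So a submodule $Y$ lies in $\Theta_d$ if, and only if, $Y_\chi=0$.

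The algebra $\mathcal E=K^{\otimes d}\rtimes S_d$ is semisimple, because $p>d$. It acts on $T_d$, commutes with $L$, and hence preserves $T^0$ and $\Theta_d$. The $\mathcal E$-module $T_\chi$ is free of rank one. The monomial group $K^\times\wr S_d\leq L$ moves its generator through a spanning set, and so spans $\End_{\mathcal E}(T_\chi)$.

Consequently, for any $L$-submodule $Y\leq T^0$, there is an idempotent $\eta\in\mathcal E$ with $Y_\chi=T_\chi\eta$. Then $T^0\eta\leq Y$ and $Y(1-\eta)\leq\Theta_d$. Modulo $\Theta_d$, therefore, $Y$ equals the direct summand $T^0\eta$.
\end{proof}

\begin{lemma}\label{lem:H1}
$H^1(L,T_2/\Theta_2)=0$.
\end{lemma}

\begin{proof}
Since $H^2(L,\Omega)=0$, it suffices to show that $H^1(L,T_2)=\Ext^1_L(\N,\N)$ vanishes. The centre of $L$ is a $p'$-group that distinguishes distinct components. (For dual halves, use the scalar $2\neq2^{-1}$.) So we need only split an extension $0\to P\to Y\to P\to0$ with $P$ a component. Put $E=E_P$.

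Choose orthogonal hyperbolic pairs $(e_i,f_i)\in P\times P^\vee$ for $i=1,2,3$. These give a subgroup $\GL_3(E)\leq L$. Write $e=e_1$, $f=f_1$ and $d_\kappa={\rm diag}(\kappa,1,1)$. Let $\varepsilon\in FL$ be the idempotent of $\{d_\lambda:\lambda\in F^\times\}$ for the character $\lambda$, so that $P\varepsilon=Ee$. Define $\varepsilon_2$ similarly from $e_2$.

We claim that $L_e$ fixes $Y\varepsilon$ pointwise. The group $L_0=L_e\cap L_f$ acts unipotently on $Y\varepsilon$ and has no quotient of order $p$, so it acts trivially. Let $g,h\in\GL_3(E)$ be the elementary matrices with $e_2g=e_2+e_1$ and $e_2h=e_2+e_3$. As $g$ commutes with ${\rm diag}(\lambda,\lambda,1)$, we have $Y\varepsilon g\leq Y\varepsilon\oplus Y\varepsilon_2$. As $g$ commutes with $h\in L_0$, the space $Y\varepsilon g$ is killed by $h-1$. But $h-1$ is injective on $P\varepsilon_2$, and hence on $Y\varepsilon_2$. So $Y\varepsilon g=Y\varepsilon$. Since $g$ is $L_0$-conjugate to $g^2$, it acts trivially there. Finally, $L_e=Q\rtimes L_0$, where $Q$ is a $p$-group, $Q/[Q,Q]$ is a simple $L_0$-module, and $g\in Q\setminus[Q,Q]$. So $L_e=\langle L_0,g\rangle$, proving the claim.

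Thus $\varepsilon s=\varepsilon$ on $Y$ for $s\in L_e$. The same argument for $Y^*$ and $f$ gives $s\varepsilon=\varepsilon$ on $Y$ for $s\in L_f$. Hence, for $x\in L$, the operator $\varepsilon x\varepsilon$ on $Y$ depends only on $L_exL_f$. By Witt's theorem there are three cases.
\begin{itemize}
\item If $\langle ex,f\rangle\neq0$, the double coset contains some $d_\kappa$.
\item If $ex\in Ef$, it contains an element exchanging $Ee$ and $Ef$, so $\varepsilon x\varepsilon=0$.
\item Otherwise $ex$ and $2ex$ are in one $L_f$-orbit. Then $\varepsilon x\varepsilon=\varepsilon d_2x\varepsilon=2\varepsilon x\varepsilon$, which is again $0$.
\end{itemize}
By Maschke's theorem, $P\varepsilon$ has a complement $Y'$ in $Y\varepsilon$ invariant under all $d_\kappa$. The $L$-submodule $Y''$ generated by $Y'$ satisfies $Y''\varepsilon=Y'$. It is therefore a complement to $P$.
\end{proof}

\begin{prop}\label{prop:affine}
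Let $L$ act nontrivially on an affine space $\Af$ whose module $X$ of translations is a composition factor of $(\N\oplus F)^{\otimes3}$. Then there are components $P_1,\dots,P_c$, with $1\leq c\leq3$, and an equivariant affine injection of $\Af$ into the space of $c$-linear forms on $P_1\times\cdots\times P_c$ modulo the restrictions of $\Theta_c$.
\end{prop}

\begin{proof}
As $H^1(L,F)=0$, the module $X$ is nontrivial. By Lemma~\ref{lem:embed} it embeds in some $T_c/\Theta_c$. We have $H^1(L,T_c/\Theta_c)=0$: for $c=2$ by Lemma~\ref{lem:H1}, and for odd $c$ because $-1\in L$ acts as $-1$. So the cocycle defining $\Af$ becomes a coboundary, which embeds $\Af$ in $T_c/\Theta_c$. This module is the direct sum of the spaces in the statement. As $X$ is simple, one of the projections is injective on $\Af$.
\end{proof}

\subsection{Finding a datum}
The next result is the main step of the algorithm. It says that all the guessing we need is paid for by a drop in $\Phi$.

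\begin{prop}\label{prop:step}
Let $\Af$ be as in Proposition~\ref{prop:affine}, and let $x,x'\in\Af$, where $x$ is not fixed by $L$. In time polynomial in $|\N|$ one can find a datum $\beta$ not fixed by $L$, and a set $\B$ of at most $p^{200\Delta(\beta)}$ data, such that $\beta g\in\B$ whenever $g\in L$ and $xg=x'$.
\end{prop}

\begin{proof}
Find an injection as in Proposition~\ref{prop:affine} by solving linear equations. Regard $x$ and $x'$ as classes of forms, so that $x\neq0$.

If $c=1$, take $\beta=\ker x$ and $\B=\{\ker x'\}$.

If $c=2$, let $\beta$ be a representative of $x$ of least rank $r$, so that $0<r\leq2\Delta(\beta)$. Let $\B$ consist of the representatives of $x'$ of rank $r$. If there are two of these, then $\dim P_1\leq2r$. So $|\B|\leq p^{2r}$ in any case.

Now let $c=3$. Order the components so that $\dim P_1\geq\dim P_2\geq\dim P_3=n$. Write $\Omega^j$ for the restriction of $\Omega$ to the two components other than the $j$th. Its nonzero members have rank at least $n$. Put $\mathcal J=\{3\}$ if $\Omega^2=0$, and $\mathcal J=\{2,3\}$ otherwise. In both cases $\dim P_j=n$ for $j\in\mathcal J$.

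For a representative $t$ of $x$, an index $j\in\mathcal J$, and $w\in P_j$, let $t_w$ be the bilinear form obtained by putting $w$ in position $j$. Adding \eqref{eq:theta} to $t$ changes $t_w$ by $\theta_j(w)$ and two further terms. Each of these two vanishes when a specified one of its arguments lies in $w^\perp$. As $w^\perp$ has codimension at most $n/80$, their sum has rank at most $n/40$. Fix $t$ and compute
\[
r=\max\{\dist t_w:j\in\mathcal J,\ w\in P_j\}.
\]

\smallskip\noindent\emph{Case 1: $r>n/20$.}
Choose $j$ and $w$ attaining $r$. For $z\in P_j^\vee\setminus w^\perp$, let $\pi$ be the projection of $\N$ onto $w^\perp$ along $Kz$. The set of forms
\[
B(x,w,z)=\{(u,v)\mapsto(t_w-\omega)(u\pi,v\pi):\omega\in\Omega^j\}
\]
does not depend on the representative $t$, and its definition is $L$-equivariant. Applying $\pi$ to both arguments changes any form by one of rank at most $n/40$.

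Fix $z$, and let $\beta\in B(x,w,z)$ come from an $\omega$ nearest to $t_w$. Then $\rank\beta\leq r$ and $\dist\beta\geq r-n/40>r/2$. So $\beta$ is not invariant, and $r<4\Delta(\beta)$.

Let $\B$ consist of the members of rank at most $r$ of all the sets $B(x',w',z')$. There are at most $p^{2n}\leq p^{40r}$ pairs $(w',z')$. If one of the sets has two such members, then a nonzero form in $\Omega^j$ has rank at most $2r+n/40\leq3r$, and so $|\Omega^j|\leq p^{3r}$. Hence $|\B|\leq p^{43r}\leq p^{200\Delta(\beta)}$.

\smallskip\noindent\emph{Case 2: $r\leq n/20$.}
We find a subspace determined by $x$, so that no guessing is needed. Every representative $t$ now has $\dist t_w\leq n/10$ for $j\in\mathcal J$ and $w\in P_j$. So the member of $\Omega^j$ nearest to $t_w$ is unique and additive in $w$. Adding \eqref{eq:theta} to $t$ adds $\theta_j(w)$ to it.

Call $t$ \emph{reduced} if all these nearest members are zero. Reduced representatives exist, and they form one coset of the space of forms $\theta_1(u)(v,w)$ with $\theta_1\in\Hom(P_1,\Omega^1)$. View each as a bilinear map $P_1\times P_2\to P_3^*$. Its forms have rank at most $n/10$, so by Lemma~\ref{lem:null}(iv) it has a null pair of cost less than $n/2$.

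Among all null pairs of all reduced representatives choose $(Y_1,Y_2)$ of least cost and, subject to that, with $\dim Y_1$ largest. Say it is null for $t$. We claim that the pair is unique. Suppose $(Y_1',Y_2')$ is another choice, null for $t+\theta_1$. For $u\in Y_1\cap Y_1'$, the form $\theta_1(u)$ has $Y_2\cap Y_2'\neq0$ in its radical, and so is zero. Hence there is $\theta_1'\in\Hom(P_1,\Omega^1)$ that vanishes on $Y_1$ and agrees with $\theta_1$ on $Y_1'$. Both pairs are null for $t+\theta_1'$, so both are its principal pair.

The cost is positive because $x\neq0$, and it is less than $n$. Let $\beta$ be the first of $Y_1,Y_2$ that is proper. It is a nonzero proper subspace of a simple module, and so is not invariant. The construction is $L$-equivariant. Let $\B$ consist of the subspace it yields for $x'$. If it fails for $x'$, then $x'\notin xL$, and we take $\B=\emptyset$.

It remains to compute the pair. If $\Omega^1=0$ there is one reduced representative, and Lemma~\ref{lem:null}(iii) applies. Otherwise, for each $(v,w)\in P_2\times P_3$ with $\langle v,w\rangle\neq0$, exactly one reduced representative vanishes on $P_1\times\{v\}\times Kw$. If $v\in Y_2$, it agrees with $t$ on $Y_1\times P_2\times P_3$, and so has $(Y_1,Y_2)$ as a null pair. Thus we need only compare the principal pairs of at most $p^{2n}$ representatives.
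\end{proof}

\section{An algorithm to construct $\Aut(\circ)$}\label{sec:alg}

\subsection{Transporters in cubic modules}
Let $M$ be a finite $F$-space. A \emph{framed group} is a group $G\leq\GL(M)$, together with a frame $\N$ and an epimorphism $G\to L=\Isom(\N)$, such that every nontrivial composition factor of $M$ is a composition factor of $\N$. The kernel $R$ of the epimorphism is then a $p$-group. The \emph{weight} of $G$ is $p^{200\Phi(\N)}$.

A $G$-module is \emph{cubic} if all its composition factors occur in $(M\oplus F)^{\otimes3}$. This property passes to subquotients of the module and to subgroups of $G$.

\begin{thm}\label{thm:transport}
There is a Las Vegas algorithm that, given a framed group $G$, a cubic module $Y$, and $y,y'\in Y$, expresses $\{g\in G:yg=y'\}$ as a union of cosets $G_ig_i$ of framed subgroups. The weights of the $G_i$ sum to at most the weight of $G$. The time is polynomial in $|M|$, $\dim Y$ and the weight of $G$.
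\end{thm}

\begin{proof}
If $G$ fixes $y$, return $G$ when $y'=y$, and nothing otherwise. If $G$ does not fix $y$, we cover the required set by cosets $G'g$ of a proper framed subgroup $G'$, with total weight at most that of $G$. For each coset we then recurse on $(G',y,y'g^{-1})$. There are three cases.

First suppose that some $m_i<80$. Let $G'$ be the kernel of $G\to\Isom(\N_i)$, framed by the other summands of $\N$. Its index is at most $p^{80\dim\N_i}$, while $\Phi$ drops by at least $\dim\N_i$. Use all its cosets.

So let $\N$ be large. Let $Y_1\neq0$ be the submodule spanned by all $yg-y$. If $y'\notin y+Y_1$, return nothing. Otherwise choose a maximal submodule $Y_2<Y_1$, and let $x,x'$ be the images of $y,y'$ in the affine space $\Af=(y+Y_1)/Y_2$. By the definition of $Y_1$, the point $x$ is not fixed by $G$. The normal $p$-subgroup $R$ is trivial on the simple module $X=Y_1/Y_2$. So it acts on $\Af$ by translations, and these form a submodule of $X$.

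In the second case, that submodule is $X$. Then $R$ is transitive on $\Af$, so the stabiliser $G'$ of $x$ maps onto $L$ and is framed by $\N$. Use the single coset carrying $x$ to $x'$.

In the third case, that submodule is zero. Then $L$ acts on $\Af$, and $X$ is a composition factor of $(\N\oplus F)^{\otimes3}$. Obtain $\beta$ and $\B$ from Proposition~\ref{prop:step}, and let $G'$ be the preimage of $L_\beta$. By Lemma~\ref{lem:datum}, $G'$ is framed, and its weight is that of $G$ divided by $p^{200\Delta(\beta)}$. Use one coset for each member of $\B\cap\beta L$.

The recursion has depth at most $\log_2|G|$. Weights are at least $1$, so the number of calls at each depth is at most the original weight.

Each call takes time within the stated bound. We treat $G$ as a permutation group on the disjoint union of $M$ and $\N$, carrying the matrices on $Y$ through all multiplications. Kernels, preimages and short generating sets are then found by standard methods \cite{Ser}, and maximal submodules by \cite{Ron}. In the second case, the kernel of $R\to X$ is reached through successive subgroups of index $p$. Together with the generators of $G$, each corrected by an element of $R$ so as to fix $x$, it generates $G'$. The corrections and the coset representative are found by linear algebra in $X$.
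\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}
Let $k=\mathbb{F}_q$ have characteristic $p$. Adjoint rings are found by linear algebra. By Lemma~\ref{lem:null}(iii) and Theorem~\ref{thm:main1}(i), the ideal $I$ is found in time $q^{O(a+b)}$. Write $S_i\leq Z_i$, for $1\leq i\leq5$, for the subspaces \eqref{eq:five} of $\circ$, and $S_i'\leq Z_i'$ for those of $\diamond$. If corresponding dimensions differ there is no isotopism. Otherwise let $D_i=k^{\dim_kS_i}$, and choose
\[
y_i\in\Hom_k(D_i,Z_i),\qquad y_i'\in\Hom_k(D_i,Z_i')
\]
with images $S_i$ and $S_i'$.

Let $G=\GL(U)\times\GL(V)\times\prod\GL(D_i)$, and let $M$ be the sum of $U$, $V$, the $D_i$ and their duals. Then $M$ is itself a frame, of exchange type, with isometry group $G$. By Theorem~\ref{thm:main1}(iii), $\dim_kM=O(\ell)$. So $G$ has weight $q^{O(\ell\log\ell)}$.

We impose the conditions $y_i\mapsto y_i'$ in order. Suppose that the elements satisfying the first $i-1$ conditions have been written as a union of cosets $Hg$ of framed groups. By Theorem~\ref{thm:main1} and the remark after its proof, $H$ acts on $Z_i$ and $g$ carries $Z_i$ to $Z_i'$.

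The $H$-module $\Hom_k(D_i,Z_i)$ is a subquotient of a sum of tensor products, over $k$, of at most three summands of $M$. Each of these is a quotient of the corresponding tensor product over $F$, so the module is cubic. Apply Theorem~\ref{thm:transport} to $H$, $y_i$ and $y_i'g^{-1}$. The total weight never increases, so the five stages take time $q^{O(\ell\log\ell)}$.

The union of the final cosets projects, in $\GL(U)\times\GL(V)$, onto the set of pairs carrying each $S_i$ to $S_i'$. This is the set of isotopisms from $\circ$ to $\diamond$. Running the algorithm with $\diamond=\circ$, the projections of the coset representatives and subgroup generators generate $\Aut(\circ)$. \qed

\subsection{Proof of Theorem~\ref{thm:main3}}
Repeat the argument with $U=V$, replacing $\GL(U)\times\GL(V)$ by one copy of $\GL(V)$ acting diagonally. The first four stages find the elements $(f,f)$ conjugating $\Adj(\circ)$ to $\Adj(\diamond)$. Such elements induce maps between the corresponding quotients $V\wedge^\pm V$. In the fifth stage we may therefore take $Z_5=V\wedge_A^\pm V$ and $S_5=\ker(Z_5\to W)$. \qed

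\section{Applications}\label{sec:apps}

\subsection{Isomorphism of $p$-groups}
Let $G$ be a $d$-generator group of class $2$ and exponent $p\geq5$, given by the structure constants of its commutation bimap $G/G'\times G/G'\to G'$. By the Baer correspondence, two such groups are isomorphic exactly when these bimaps are pseudo-isometric; see \cite[Section 3]{W1}. Suppose the bimap is an exterior tensor product, or a quotient of $V\wedge_A^-V$ by a subspace of dimension $O(d)$. Theorem~\ref{thm:main3} then decides isomorphism in time $p^{O(d\log d)}$. Such groups can have order $p^{\Theta(d^2)}$, and for those the time is $|G|^{o(1)}$.

\subsection{Commuting matrices}
Let $\mathcal A$ and $\mathcal C$ be spaces of $n\times n$ matrices over any field, commuting with each other. Regard $\mathcal C$ as the space of forms of a bimap on $k^n\times(k^n)^*$. Then $(x,x^t)$ is an adjoint for every $x\in\mathcal A$. Proposition~\ref{prop:ineq} gives subspaces $\mathcal A_0\leq\mathcal A$ and $\mathcal C_0\leq\mathcal C$ with
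\[
\mathcal A_0\mathcal C_0=0,\qquad \dim\mathcal A/\mathcal A_0+\dim\mathcal C/\mathcal C_0\leq n.
\]
If $1\in\mathcal C$, the adjoint ring is exactly the centraliser of $\mathcal C$. Applying Theorem~\ref{thm:main2} to tensor products over such rings, we can compute the normaliser of any centraliser algebra in $\mathbb{M}_n(\mathbb{F}_q)$, and decide whether two such algebras are conjugate, in time $q^{O(n\log n)}$ when the characteristic is at least $5$.

\end{document}
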